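\documentclass[11pt]{article}
\usepackage{amsthm, amsmath}
\usepackage{fullpage}
\usepackage{tikz}
\def\floor#1{\left\lfloor#1\right\rfloor}
\def\ceil#1{\left\lceil#1\right\rceil}
\def\mad{{\rm{mad}}}
\def\eps{\varepsilon}
\def\vph{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Incidence Coloring of Planar and Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brualdi and Massey conjectured that the incidence chromatic number $\chi_i(G)$ of a graph $G$ is at most $\Delta(G)+2$. This is false in general, and for planar graphs of large maximum degree the best bound has been $\Delta(G)+5$. We show that:
(1) if $G$ is planar and $\Delta(G)\ge 120$, then $\chi_i(G)\le\Delta(G)+2$, which is best possible;
(2) the same bound holds if the maximum average degree $\mad(G)$ is at most $6-\eps$ and $\Delta(G)$ is large in terms of $\eps>0$;
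(3) every graph satisfies $\chi_i(G)\le\Delta(G)+O(\log(2+\mad(G)))$, and the logarithm is needed even when $\Delta(G)$ is arbitrarily large compared with $\mad(G)$.
\end{abstract}

\section{Introduction}

Incidence colorings go back to a 1993 paper of Brualdi and Massey~\cite{BM}. An {\it incidence} of a finite simple graph $G$ is a pair $(u,uv)$ with $uv\in E(G)$, and we regard it as an {\it arc} from $u$ to $v$. An {\it incidence coloring} gives each arc a color $\vph(u,v)$ so that, at every vertex, the leaving arcs have distinct colors and none of these colors appears on an entering arc. The least number of colors in such a coloring is the {\it incidence chromatic number} $\chi_i(G)$.

Two bounds are immediate. If $G$ has an edge, then a vertex of maximum degree shows that $\chi_i(G)\ge\Delta(G)+1$. Also $\chi_i(G)\le\chi(G^2)$, since we may color the square of $G$ and give each arc the color of its head. Brualdi and Massey conjectured that $\chi_i(G)\le\Delta(G)+2$ always holds. Guiduli~\cite{Gu}, building on work of Algor and Alon~\cite{AA}, showed that Paley graphs need $\Delta(G)+\Omega(\log\Delta(G))$ colors. He also proved that $\Delta(G)+O(\log\Delta(G))$ colors always suffice.

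Paley graphs are dense, whereas trees meet the lower bound $\Delta(G)+1$. Much of the later work therefore asks which sparse graphs obey the conjecture. To our knowledge the following question has remained open, even for large maximum degree: does every planar graph satisfy $\chi_i(G)\le\Delta(G)+2$? Coloring the square cannot answer it, since the square of a planar graph may need about $\frac32\Delta(G)$ colors~\cite{We}. The known bounds are due to Hosseini Dolama, Sopena, and Zhu~\cite{HSZ} and to Yang~\cite{Y}.

\begin{theoremA}[\cite{HSZ,Y}] For a planar graph $G$:\\
(1)~If $G$ has no $K_4$-minor, then $\chi_i(G)\le\Delta(G)+2$.\\
(2)~In general, $\chi_i(G)\le\Delta(G)+7$.\\
(3)~If $\Delta(G)\ge7$, then $\chi_i(G)\le\Delta(G)+5$.
\end{theoremA}

A second line of work measures sparseness by $\mad(G)$, the largest average degree of a subgraph of $G$. The results below are due, in order, to Hosseini Dolama and Sopena~\cite{HS}, to Kardo\v{s} et al.~\cite{KMMSS}, and (the last two) to Bonamy et al.~\cite{BHKR}.

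\begin{theoremB}[\cite{HS,KMMSS,BHKR}] For a graph $G$ and an integer $k\ge4$:\\
(1)~If $\mad(G)<3$ and $\Delta(G)\ge5$, then $\chi_i(G)\le\Delta(G)+2$.\\
(2)~If $\mad(G)<10/3$ and $\Delta(G)\ge8$, then $\chi_i(G)\le\Delta(G)+2$.\\
(3)~If $\mad(G)<4$ and $\Delta(G)\ge7$, then $\chi_i(G)\le\Delta(G)+3$.\\
(4)~If $\mad(G)<k$ and $\Delta(G)$ is large in terms of $k$, then $\chi_i(G)\le\Delta(G)+k-1$.
\end{theoremB}

We answer the planar question for large maximum degree, and we strengthen Theorem~B in the same range.

\begin{theorem}\label{main}
There are a constant $C$ and, for each $\eps>0$, a constant $\Delta_\eps$ such that every graph $G$ has the following properties:\\
(1)~If $G$ is planar and $\Delta(G)\ge120$, then $\chi_i(G)\le\Delta(G)+2$.\\
(2)~If $\mad(G)\le6-\eps$ and $\Delta(G)\ge\Delta_\eps$, then $\chi_i(G)\le\Delta(G)+2$.\\
(3)~$\chi_i(G)\le\Delta(G)+C\log(2+\mad(G))$.
\end{theorem}

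The proof of part (2) also applies to graphs on any fixed surface. We do not settle the question for planar graphs with $\Delta(G)<120$.

The bound $\Delta(G)+2$ in parts (1) and (2) cannot be lowered. Take $K_{2,\Delta}$ and attach leaves until all $\Delta+2$ original vertices have degree $\Delta$. This graph is planar and has $\mad(G)<4$. With only $\Delta+1$ colors, all arcs entering an original vertex would have the same color. These $\Delta+2$ colors would be distinct, since the original vertices are pairwise at distance at most 2, which is impossible. At the end of Section~\ref{sec4} we show that part (3) is sharp up to the value of $C$, and that 6 cannot be replaced in part (2) by any number greater than 16.

Our plan for planar graphs parallels that of Cranston and Yu~\cite{CY}, who showed that sparse graphs meet, or nearly meet, the trivial lower bound for linear list coloring. They fix an upper bound $M$ on the degrees, find an unavoidable configuration by discharging, and extend a coloring across it by counting the colors blocked by its neighbors. Section~\ref{sec2} follows this scheme, and our (RC1) resembles their 2-vertex whose neighbors have small total degree. Where they let a color appear twice around a vertex, we let a vertex receive two colors, so that it can serve two neighbors of high degree. In Sections~\ref{sec3} and~\ref{sec4} the structural lemma yields a vertex order, and we extend the coloring along that order after a random preparation. Other borrowed ideas are credited where they are used.

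We use the following terms. A {\it $k^-$-vertex} has degree at most $k$. An {\it $M$-pair coloring} of $G$ consists of a 2-element set $S(v)\subseteq\{1,\ldots,M+2\}$ for each vertex $v$ and a color
$$\vph(u,v)\in S(v)\setminus S(u)$$
for each arc, such that the arcs leaving any vertex have distinct colors. Such a $\vph$ is an incidence coloring with $M+2$ colors; this is essentially the $(M+2,2)$-incidence coloring of~\cite{HSZ}. A color is {\it free at $u$} if it is not in $S(u)$ and is not on an arc leaving $u$. If $k$ arcs leaving $u$ are colored, then exactly $M-k$ colors are free at $u$.

\section{Planar with $\Delta(G)\ge120$ implies $\chi_i(G)\le\Delta(G)+2$}
\label{sec2}

Our first lemma is a version of the ``stars and bunches'' dichotomy of Borodin, Broersma, Glebov, and van den Heuvel~\cite{BBGH}; see also~\cite{C}. We prove the form that we need.

\begin{lemma}\label{planarlemma}
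Let $M\ge120$. Every planar graph $G$ with at least one vertex has one of these configurations:
\begin{enumerate}
\item[(RC1)] a $5^-$-vertex $x$ that is isolated or has a neighbor $y$ with $\sum_{w\in N(x)\setminus\{y\}}(d(w)+1)\le M$;
\item[(RC2)] distinct vertices $y,y',x_0,\ldots,x_7$ such that every $x_i$ is adjacent to both $y$ and $y'$, $N(x_i)\subseteq\{y,y',x_{i-1},x_{i+1}\}$ for $1\le i\le6$, $x_0$ has at most one neighbor outside $\{y,y',x_1\}$, and $x_7$ has at most one neighbor outside $\{y,y',x_6\}$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill=black,minimum size=6pt,inner sep=0pt}]
\node[dot,label=above:$y$] (y) at (4.9,1.6) {};
\node[dot,label=below:$y'$] (z) at (4.9,-1.6) {};
\foreach \i in {0,...,7}{
\node[dot,label=above left:$x_{\i}$] (x\i) at (1.4*\i,0) {};
\draw (y) -- (x\i) -- (z);}
\draw[dashed] (-1,0) -- (10.8,0);
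\end{tikzpicture}
\end{center}
\caption{Configuration (RC2). Dashed edges may be absent.}
\end{figure}

\begin{proof}
Suppose that $G$ has neither configuration. Call $v$ {\it big} if $d(v)\ge24$. Since $4\cdot24\le M$ and (RC1) is absent, every $5^-$-vertex has at least two big neighbors. In particular, $G$ has at least 25 vertices.

Add edges to $G$ to get a simple plane triangulation $T$. The $T$-neighbors of a vertex, in their cyclic order, form a cycle called its {\it link}. Call $v$ {\it minor} if $d_T(v)\le5$. Every minor vertex has two big neighbors in $G$, and big vertices are not minor.

A minor vertex $x$ is {\it weak} if it has exactly two non-minor $T$-neighbors, and either $d_T(x)=3$, or $d_T(x)=4$ and these two neighbors are not consecutive in the link of $x$. We call the two neighbors the {\it poles} of $x$. They are big and adjacent to $x$ in $G$. Let $y$ and $y'$ be the poles. Since (RC1) is absent, $(d(y')+1)+2\cdot6\ge M+1$, and likewise for $y$. So every pole has degree at least 108. If $w$ is a minor $T$-neighbor of $x$, then $xwy$ and $xwy'$ are faces of $T$. Thus $y,x,y'$ are consecutive in the link of $w$. In particular, weak vertices that are adjacent in $T$ have the same poles.

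A {\it chain} is a component of the subgraph of $T$ induced by the weak vertices. It is a path or a cycle, and its vertices have common poles $y,y'$. A chain has at most 7 vertices, since a path of 8 weak vertices gives (RC2). If a chain were a cycle, it would be the whole link of $y$. If it were a path with two distinct ends of $T$-degree 3, then together with $y'$ it would be the whole link of $y$. Both are impossible, as $d_T(y)\ge108$. Hence each chain is a path with at most one vertex of $T$-degree 3, and one of its ends has a minor $T$-neighbor that is not weak.

Give each vertex $v$ the charge $\mu(v)=d_T(v)-6$. By Euler's formula the total charge is $-12$. We move charge by two rules.
\begin{enumerate}
\item[(R1)] Each big vertex $y$ allots a {\it share} of $1-6/d_T(y)$ to each incident face of $T$. The share is divided equally among the minor vertices on that face; if there are none, $y$ keeps it.
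\item[(R2)] Each minor vertex that is not weak gives $\frac56$ to each weak $T$-neighbor.
\end{enumerate}

Write $\mu^*$ for the final charge. Clearly $\mu^*(v)\ge0$ when $v$ is not minor. Every share is at least $\frac34$, and the share of a pole is at least $\frac{17}{18}$. A minor vertex $w$ gets $1$, $\frac32$, or $2$ shares from a big $T$-neighbor $y$, according as $0$, $1$, or $2$ of the vertices next to $y$ in the link of $w$ are non-minor.

Consider a chain. After (R1), each of its vertices of $T$-degree 4 has charge at least $-2+2(\frac{17}{18})=-\frac19$. A vertex of $T$-degree 3 has at least $-3+3(\frac{17}{18})=-\frac16$. The chain receives at least $\frac56$ by (R2). So its total final charge is at least $-6(\frac19)-\frac16+\frac56=0$.

Now let $w$ be minor but not weak, and suppose first that $w$ has no weak $T$-neighbor. If $d_T(w)=5$, then $\mu^*(w)\ge-1+2(\frac34)>0$. If $d_T(w)=4$, choose two big neighbors of $w$. Either they are consecutive in the link, or a third $T$-neighbor is non-minor. In both cases each gives at least $\frac32$ shares, so $\mu^*(w)\ge-2+3(\frac34)>0$. If $d_T(w)=3$, then no $T$-neighbor of $w$ is minor, so $\mu^*(w)\ge-3+4(\frac34)=0$.

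Suppose instead that $w$ has a weak $T$-neighbor $x$, with poles $y$ and $y'$. Since $w$ is not weak, $d_T(w)\ge4$. If $d_T(w)=4$, then its fourth $T$-neighbor is non-minor, and so $\mu^*(w)\ge-2+3(\frac{17}{18})-\frac56=0$. If $d_T(w)=5$, then $w$ has at most two weak $T$-neighbors, because each lies between its poles in the link of $w$. If it has one, then $\mu^*(w)\ge-1+2(\frac{17}{18})-\frac56>0$. If it has two, then its link contains three poles, and $\mu^*(w)\ge-1+3(\frac{17}{18})-2(\frac56)>0$.

So the total final charge is nonnegative, which is a contradiction.
\end{proof}

Theorem~\ref{main}(1) is the case $M=\Delta(G)$ of the next result.

\begin{theorem}\label{planarthm}
Let $M\ge120$ be an integer. Every planar graph $G$ with $\Delta(G)\le M$ has an $M$-pair coloring.
\end{theorem}

\begin{proof}
Take a counterexample $G$ with the fewest vertices. It has no isolated vertex, and it contains a configuration from Lemma~\ref{planarlemma}.
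\bigskip

{\bf Case (RC1):} Let $N(x)=\{y,w_1,\ldots,w_k\}$, where $\sum_i(d(w_i)+1)\le M$. In any $M$-pair coloring of $G-x$, exactly $d(w_i)+1$ colors are not free at $w_i$. So at least two colors are free at all of $w_1,\ldots,w_k$. We will put one of them, $\beta$, on all arcs $(w_i,x)$, and a different color $\alpha$ on $(y,x)$. The main task is to color the arcs leaving $x$.

First suppose that every $w_i$ is adjacent to $y$; this includes the case $k=0$. Color $G-x$ by minimality. Let $\alpha$ be free at $y$, and let $\beta\ne\alpha$ be free at every $w_i$. Set $\vph(x,w_i)=\vph(y,w_i)$, and choose $\vph(x,y)\in S(y)\setminus\{\beta\}$. The colors $\vph(y,w_i)$ are distinct and lie outside $S(y)$, so the arcs leaving $x$ have distinct colors. None has color $\alpha$, since $\alpha$ is free at $y$. None has color $\beta$, since $\vph(x,w_i)\in S(w_i)$.

Now suppose that $w_1$, say, is not adjacent to $y$. Form a simple planar graph $G'$ by contracting $x$ into $w_1$. In $G'$ the degree of $w_1$ is at most $d(w_1)-1+k\le M$, and no other degree has increased. So $G'$ has an $M$-pair coloring. Let $\alpha=\vph(y,w_1)$, and let $\vph(x,w_1)$ be the other color of $S(w_1)$. Set $\vph(x,v)=\vph(w_1,v)$ for each $v\in N(x)\setminus\{w_1\}$. These last colors are distinct and lie outside $S(w_1)$. Hence the arcs leaving $x$ have distinct colors, none equal to $\alpha$. Discard the arcs of $G'$ that are not arcs of $G$. Since $yw_1\notin E(G)$, the color $\alpha$ is now free at $y$. Choose $\beta\ne\vph(x,y)$ that is free at every $w_i$. Then $\beta\ne\alpha$, because $\alpha\in S(w_1)$, and $\beta\ne\vph(x,w_i)$, because $\vph(x,w_i)\in S(w_i)$.

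In both situations, setting $S(x)=\{\alpha,\beta\}$, $\vph(y,x)=\alpha$, and $\vph(w_i,x)=\beta$ completes an $M$-pair coloring of $G$.
\bigskip

{\bf Case (RC2):} Color $G-\{x_1,\ldots,x_6\}$ by minimality. Choose a set $A$ of six colors free at $y$ and a set $B$ of six colors free at $y'$. Let $a_0=\vph(y,x_0)$ and $a_7=\vph(y,x_7)$. We first list $A$ as $a_1,\ldots,a_6$ so that
\begin{enumerate}
\item[(i)] each set $W_i=\{a_{i-1},a_i,a_{i+1}\}$, for $1\le i\le6$, contains at most one color of $S(y')$, and
\item[(ii)] $a_1$ is free at $x_0$, and $a_6$ is free at $x_7$.
\end{enumerate}
If $A$ contains both colors of $S(y')$, make them $a_2$ and $a_5$. If it contains just one, make it $a_5$ when $a_0\in S(y')$, and $a_2$ otherwise. Now (i) holds however we finish the list. At least four colors of $A$ remain, and none is in $S(y)\cup S(y')$. At most two of them fail to be free at $x_0$: the color of $S(x_0)\setminus\{a_0\}$, and the color on the arc from $x_0$ to its possible neighbor outside $\{y,y',x_1\}$. The same holds at $x_7$. So we can choose $a_1$, and then $a_6$, to satisfy (ii). Place the other colors arbitrarily. The colors $a_0,\ldots,a_7$ are distinct and lie outside $S(y)$.

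Say that $b\in B$ {\it suits} $i\in\{1,\ldots,6\}$ if $b\notin\{a_{i-1},a_{i+1}\}$ and the sets $S(y)$ and $S(y')$ have distinct representatives outside $W_i\cup\{b\}$. Since $W_i\cap S(y)=\emptyset$ and $b\notin S(y')$, condition (i) shows that each of $S(y)$ and $S(y')$ has a color outside $W_i\cup\{b\}$. So distinct representatives fail to exist only when
\begin{equation}\label{obstacle}
S(y)=\{b,\gamma\}\quad\mbox{and}\quad S(y')=\{a,\gamma\}\quad\mbox{for some color $\gamma$ and some $a\in W_i$.}
\end{equation}
In (\ref{obstacle}), the colors $a$ and $b$ are determined by $S(y)$ and $S(y')$. Thus at most three colors of $B$ fail to suit a given $i$. Next fix $b\in B$. If $b\notin S(y)$, then (\ref{obstacle}) does not occur and $b$ equals at most one $a_j$, so $b$ fails to suit at most two indices. If $b\in S(y)$, then $b$ equals no $a_j$, and (\ref{obstacle}) occurs for at most three indices.

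So the relation ``suits'' defines a bipartite graph with two parts of size 6 and minimum degree at least 3. By Hall's Theorem it has a perfect matching. Let $b_i$ be the color matched to $i$. For $1\le i\le6$, set $\vph(y,x_i)=a_i$ and $\vph(y',x_i)=b_i$. Let $\vph(x_i,y)$ and $\vph(x_i,y')$ be distinct representatives of $S(y)$ and $S(y')$ outside $W_i\cup\{b_i\}$. Whenever $0\le i,j\le7$, $|i-j|=1$, and $x_ix_j$ is an edge, set $\vph(x_j,x_i)=a_i$.

For $1\le i\le6$, the arcs leaving $x_i$ have distinct colors, and these colors avoid $a_i$ and $b_i$. Let $S(x_i)=\{a_i,b_i\}$; if $a_i=b_i$, add any second color that is on no arc leaving $x_i$. The new arcs entering $x_0$ and $x_7$ have the colors $a_0\in S(x_0)$ and $a_7\in S(x_7)$. The new arcs leaving $x_0$, $x_7$, $y$, and $y'$ use distinct free colors at each of these vertices, by (ii) and the choice of $A$ and $B$. So $G$ has an $M$-pair coloring, a contradiction.
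\end{proof}

\begin{cor}
Every planar graph $G$ satisfies $\chi_i(G)\le\max\{\Delta(G),120\}+2$.
\end{cor}

\section{$\mad(G)\le6-\eps$ and $\Delta(G)$ large imply $\chi_i(G)\le\Delta(G)+2$}
\label{sec3}

Contracting an edge can increase $\mad(G)$, so here we need a different way to extend colorings. Fix a linear order of $V(G)$. The {\it parents} of a vertex $v$ are the first two neighbors of $v$ that precede $v$, or all such neighbors if there are fewer than two. Let $F(u)$ be the set of neighbors of $u$ that do not have $u$ as a parent. If $v\in F(u)\cup\{u\}$, then every parent of $v$ precedes $u$. The {\it width} of the order is $\max_u|F(u)|$.

The next proof considers the vertices with three or more neighbors in a given set, as Havet et al.~\cite{HHMR} do in their work on squares.

\begin{lemma}\label{orderlemma}
If $0<\eps\le3$ and $\mad(G)\le6-\eps$, then $V(G)$ has an order of width at most $18/\eps$.
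\end{lemma}

\begin{proof}
We build the order from last to first. Let $U\ne\emptyset$ be the set of vertices not yet placed, and let $W$ be the set of vertices outside $U$ with at least three neighbors in $U$. Let $H$ be the graph on $U\cup W$ formed by the edges of $G[U\cup W]$ with an end in $U$. Give each vertex of $H$ the charge $\mu(v)=d_H(v)-(6-\eps)$. The total charge is at most 0. We use one rule.
\begin{enumerate}
\item[(R1)] Each vertex of $U$ gives $1-\frac\eps3$ to each neighbor in $W$.
\end{enumerate}
A vertex of $W$ ends with at least $3(2-\frac\eps3)-(6-\eps)=0$. A vertex $u\in U$ ends with at least $\frac\eps3d_H(u)-(6-\eps)$, which is positive if $d_H(u)\ge18/\eps$. So some $u\in U$ has $d_H(u)<18/\eps$. Place $u$ last among the vertices of $U$.

If $v\in F(u)\setminus U$, then $v$ follows $u$ and has two parents preceding $u$, so $v\in W$. Hence $|F(u)|\le d_H(u)$.
\end{proof}

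The lemma has no analogue for $\eps=0$, since $\mad(K_{3,n})<6$ and every order of $K_{3,n}$ has width at least $n$.

We use the Lov\'asz Local Lemma~\cite[Chapter 5]{AS} in the following form. Suppose that each of finitely many bad events $E$ is determined by $|E|$ variables from an independent family. Give $E$ the {\it weight} $x_E=2^{|E|}\Pr(E)$. If the events involving any one variable have total weight at most $\frac12$, then with positive probability no bad event occurs. This follows from the general Local Lemma, because the product of $1-x_{E'}$ over the events $E'$ sharing a variable with $E$ is at least $2^{-|E|}$.

Together with Lemma~\ref{orderlemma}, the next result proves Theorem~\ref{main}(2), with $\Delta_\eps=O(\eps^{-5})$ as $\eps\to0$.

\begin{theorem}\label{widththm}
Let $p\ge1$ and $M\ge10^{10}(p+2)^5$ be integers. If $\Delta(G)\le M$ and $V(G)$ has an order of width at most $p$, then $G$ has an $M$-pair coloring.
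\end{theorem}

\begin{proof}
Let $N=M+2$, $\rho=p+2$, and $s=20\rho$. Each vertex $v$ has two {\it slots}, which will hold the two colors of $S(v)$. Each parent of $v$ {\it owns} a different one of these slots. Give each vertex $u$ extra dummy slots, belonging to no vertex, so that the set $X_u$ of slots owned by $u$ has size $m_u=M-|F(u)|$. Note that $N-\rho\le m_u\le N-2$; in particular $m_u\ge N/2$.

We claim that each slot $\sigma$ can be given a nonempty set $P(\sigma)$ of colors, its {\it palette}, so that the following hold. Here $P(Y)=\bigcup_{\sigma\in Y}P(\sigma)$.
\begin{enumerate}
\item[(P1)] The two slots of each vertex have disjoint palettes.
\item[(P2)] For each $u$, however the slots of the vertices $v\in F(u)\cup\{u\}$ are filled from their palettes, the resulting pairs $S(v)$ are the edges of a forest on the set of colors. (Two equal pairs count as a cycle.)
\item[(P3)] For each $u$ and each nonempty $Y\subseteq X_u$, we have $|P(Y)|\ge|Y|+N-m_u$.
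\end{enumerate}

{\bf Coloring from the palettes.} Fill each unowned slot from its palette. Then treat the vertices in order. When we reach $u$, the slots of all vertices in $F(u)\cup\{u\}$ are filled, since their owners precede $u$. By (P1), each of these vertices has a 2-element set $S(v)$.

Delete the edge $S(u)$ from the forest in (P2). The two colors of $S(u)$ now lie in different trees. Root these trees at those colors, and root the other trees arbitrarily. For $v\in F(u)$, let $\vph(u,v)$ be the end of the edge $S(v)$ farther from its root. These colors are distinct and lie outside $S(u)$. Together with $S(u)$ they form a set $R$ of $N-m_u$ colors.

By (P3) and Hall's Theorem, we can fill the slots of $X_u$ from their palettes with distinct colors outside $R$. For each $v$ with parent $u$, let $\vph(u,v)$ be the color in the slot of $v$ owned by $u$. When all vertices have been treated, we have an $M$-pair coloring. It remains to prove the claim.
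\bigskip

{\bf Choosing the palettes.} We let both sides of each matching problem make random choices, as in Walkup's random bipartite graphs~\cite{Wa}. There are two kinds of {\it choosers}. Each slot picks $s$ colors. For each vertex $u$ and color $c$, the chooser $(u,c)$ picks $s$ slots from $X_u$. All picks are uniform and independent. Each pick thus {\it yields} a slot--color pair, and $P(\sigma)$ is the set of colors $c$ such that some pick yields $(\sigma,c)$. For any fixed slot--color pair,
\begin{equation}\label{spread}
\sum_{\rm picks}\Pr(\mbox{the pick yields this pair})\le\frac sN+\frac{s}{N/2}=\frac{3s}N.
\end{equation}
For the Local Lemma, the $s$ picks of one chooser form a single variable.
\bigskip

{\bf Events for (P1) and (P2).} A {\it pattern} is a set of slot--color pairs of one of two types. The first type puts the same color in both slots of a vertex. For the second type, take a vertex $u$, an integer $j\ge2$, distinct vertices $v_1,\ldots,v_j\in F(u)\cup\{u\}$, and distinct colors $c_1,\ldots,c_j$. Then put $c_i$ and $c_{i+1}$ in the two slots of $v_i$, with indices modulo $j$. For each pattern and each assignment of distinct picks to its pairs, we have the bad event that all these picks yield their assigned pairs. If no such event occurs, then (P1) and (P2) hold.

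A given pair $(\sigma,c)$ lies in at most one pattern of the first type. It lies in at most $N(2pN)^{j-1}$ patterns of the second type with $2j$ pairs. Indeed, we may assume that $\sigma$ is a slot of $v_1$ and that $c=c_1$. There are at most $M+1$ choices for $u$. For each $i\ge2$ there are at most $p$ choices for $v_i$, at most $N$ for $c_i$, and two ways to use the slots of $v_i$.

Now fix a chooser. Sum over its $s$ picks and over the pair that the pick yields, and apply (\ref{spread}) to every other pair of the pattern. The events of this kind that involve the chooser have total weight at most
\begin{align*}
2s\left(\frac{6s}N+\sum_{j\ge2}N(2pN)^{j-1}\left(\frac{6s}N\right)^{2j-1}\right)
&=\frac{12s^2}N+12s^2\sum_{j\ge2}\left(\frac{72ps^2}N\right)^{j-1}\\
&\le\frac{2000ps^4}N<\frac1{10}.
\end{align*}

{\bf Events for (P3).} Fix $u$ and write $m=m_u$. If (P3) fails for $Y$, then some set $Q$ of $m+1-|Y|$ colors is disjoint from $P(Y)$. So we define a bad event for each nonempty $Y\subseteq X_u$ and each set $Q$ of colors with $|Y|+|Q|=m+1$.

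If $|Y|\le|Q|$, the event is that no slot of $Y$ picks a color of $Q$. Let $k=|Y|$ and $n=N-|Q|=k+N-m-1$. Then $k\le n\le\rho k$ and $n\le2N/3$. For a given $k$, there are at most $(eN/n)^{2n}\le(eN/n)^{2\rho k}$ such events, each with probability $(n/N)^{sk}$. Their total weight is at most
$$\left(2e^{2\rho}(2/3)^{18\rho}\right)^k\le100^{-k}.$$

If $|Q|<|Y|$, the event is that no chooser $(u,c)$ with $c\in Q$ picks a slot of $Y$. Let $k=|Q|$. Then $k\le m/2$ and $|X_u\setminus Y|=k-1$. For a given $k$, there are at most $(eN/k)^{2k}\le(2em/k)^{2k}$ such events, each with probability at most $(k/m)^{sk}$. Their total weight is at most $(8e^22^{2-s})^k\le100^{-k}$.

Each chooser is involved in these events for at most one vertex $u$, and in only one of the two forms. So all bad events involving it have total weight at most $\frac1{10}+\frac1{99}<\frac12$. The Local Lemma now gives the palettes.
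\end{proof}

\begin{cor}
If $G$ embeds in a surface of Euler genus $g$ and $\Delta(G)\ge10^{10}(12g+14)^5$, then $\chi_i(G)\le\Delta(G)+2$.
\end{cor}

\begin{proof}
Define $U$, $W$, and $H$ as in Lemma~\ref{orderlemma}. Let $a$ count the edges inside $U$, and let $b$ count those between $U$ and $W$. Euler's formula gives $a\le3|U|+3g$ and $b\le2(|U|+|W|)+2g$. Since $|W|\le b/3$, we get $b\le6|U|+6g$. So some $u\in U$ has $d_H(u)\le(2a+b)/|U|\le12+12g$. As before, this gives an order of width at most $12+12g$, and Theorem~\ref{widththm} applies.
\end{proof}

\section{$\mad(G)\le q$ implies $\chi_i(G)\le\Delta(G)+O(\log q)$}
\label{sec4}

The bound $\Delta(G)+O(\log\Delta(G))$ comes from giving each vertex a random set of colors for its entering arcs~\cite{AA,Gu}. The logarithm is needed there because a vertex of maximum degree must find nearly every color among the sets of its neighbors. In a sparse graph we can let each vertex color a fixed fraction of its leaving arcs freely, and then smaller sets suffice.

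\begin{lemma}\label{guardlemma}
Let $q\ge1$ be an integer, and let $G$ satisfy $\mad(G)<q+1$ and $\Delta(G)\le M$. We can order $V(G)$ and give each vertex at most one earlier neighbor as its {\rm guardian} so that every vertex $u$ is the guardian of all but at most $M-\floor{M/q}+1$ of its neighbors.
\end{lemma}

\begin{proof}
Every subgraph of $G$ has a $q^-$-vertex, so we can order $V(G)$ with each vertex having at most $q$ earlier neighbors. For each $u$, form as many disjoint groups of $q$ later neighbors of $u$ as possible. There are at least $\floor{d(u)/q}-1$ of them. Every group has $q$ members, and every vertex is in at most $q$ groups. By Hall's Theorem, the groups of all the vertices have distinct representatives. Make $u$ the guardian of the representatives of its groups. The bound follows since $x-\floor{x/q}$ is nondecreasing on the integers.
\end{proof}

\begin{theorem}\label{logthm}
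Let $q\ge1$ and $M\ge10^4q^2$ be integers. If $\mad(G)<q+1$ and $\Delta(G)\le M$, then $\chi_i(G)\le M+6\ln q+42$.
\end{theorem}

\begin{proof}
Let $t=\ceil{6\ln q}+40$. We use $N=M+t+1$ colors. Note that $t+1\le48q\le\min\{M/100,\sqrt N\}$. Apply Lemma~\ref{guardlemma}, and let $D(u)$ be the set of neighbors of $u$ whose guardian is not $u$ (including those with no guardian).

Independently give each vertex $v$ a uniformly random set $P(v)$ of $t$ colors, and write $P(Y)=\bigcup_{v\in Y}P(v)$. Let $E_u$ be the event that some nonempty $Y\subseteq D(u)$ has $|P(Y)\setminus P(u)|\le|Y|$. Condition on $P(u)$. If $E_u$ occurs with $|Y|=k$, then $P(Y)$ lies in the union of $P(u)$ and some $k$ of the other $M+1$ colors. Put $n=k+t$ and $\theta=n/N$. Then $\Pr(E_u)\le\sum_{k=1}^{|D(u)|}f_k$, where
$$f_k=\binom{M+1}{k}^2\theta^{tk}.$$
We show that each $f_k$ is at most $N^{-5}$.

Suppose that $\theta\le\frac12$. Since $N/k\le(t+1)/\theta$, and since $e^2(t+1)^2\le2^{t/2-2}$ for $t\ge40$,
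$$f_k\le\left(e^2(t+1)^2\theta^{t-2}\right)^k\le\theta^{tk/2}.$$
If $n\le2\sqrt N$, then $\theta\le N^{-1/4}$, so $f_k\le N^{-5}$. Otherwise $k\ge\sqrt N$, so $f_k\le2^{-20\sqrt N}\le N^{-5}$.

Suppose that $\theta>\frac12$, so that $k\ge N/3$. Let $j=N-n=M+1-k$. By Lemma~\ref{guardlemma}, $j\ge\floor{M/q}\ge N/(2q)\ge50\sqrt N$. We have $\binom{M+1}k=\binom{M+1}{j}\le(eN/j)^j$ and $\theta^{tk}\le e^{-jtk/N}$. Therefore
$$f_k\le\left((2eq)^2e^{-t/3}\right)^j\le e^{-j}\le N^{-5}.$$

Thus $\Pr(E_u)\le N^{-4}$. The event $E_u$ is mutually independent of the events $E_w$ with $w$ at distance more than 2 from $u$, and so of all but at most $M^2$ other events. Since $eN^{-4}(M^2+1)\le1$, the symmetric Local Lemma gives sets $P(v)$ for which no $E_u$ occurs.

Now treat the vertices in order. When we reach $u$, let $S(u)$ consist of $P(u)$ and the color already given to the arc from the guardian of $u$, if $u$ has one. Since $E_u$ does not occur, $|P(Y)\setminus S(u)|\ge|Y|$ for all $Y\subseteq D(u)$. By Hall's Theorem we can choose distinct colors $\vph(u,v)\in P(v)\setminus S(u)$ for $v\in D(u)$. At least $M-|D(u)|$ colors outside $S(u)$ remain, and we give distinct ones to the other arcs leaving $u$.

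In the end, every arc entering a vertex $v$ has a color in $S(v)$, and the arcs leaving $v$ have distinct colors outside $S(v)$. So $\vph$ is an incidence coloring.
\end{proof}

To deduce Theorem~\ref{main}(3), assume that $G$ has an edge and let $q=\floor{\mad(G)}$. If $\Delta(G)\ge10^4q^2$, apply Theorem~\ref{logthm} with $M=\Delta(G)$. Otherwise $\log\Delta(G)=O(\log(q+1))$, and Guiduli's bound $\chi_i(G)\le\Delta(G)+O(\log\Delta(G))$ suffices.

We finish with the promised examples. Like the lower bounds in~\cite{AA,Gu}, they rest on a domination argument. Fix $m\ge2$, and let $\Delta\ge m4^m$ be a multiple of $2^{m-1}$. Take one vertex, called a {\it point}, for each nonzero $x\in{\bf F}_2^m$. For each nonzero $a\in{\bf F}_2^m$, take $\Delta/2^{m-1}$ further vertices, called {\it copies} of $a$, and join each to the points $x$ with $a\cdot x=1$. Every point has degree $\Delta$. Attach leaves to the copies until they too have degree $\Delta$, and call the result $G$. Assign each pendant edge to its leaf and every other edge to its copy. No vertex is assigned more than $2^{m-1}$ edges, so $\mad(G)\le2^m$.

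Suppose that $G$ has an incidence coloring with $\Delta+t$ colors, where $0\le t\le m/2$. Each point misses exactly $t$ colors on its leaving arcs. So at least $\Delta-t2^m$ colors appear on an arc leaving every point. Consider the copies entered by such a color. No nonzero $x$ is orthogonal to all of their vectors, so there are at least $m$ of these copies. On the other hand, each copy is entered by at most $t$ colors. Hence
$$m(\Delta-t2^m)\le t(2^m-1)\frac{\Delta}{2^{m-1}}\le m\Delta(1-2^{-m}).$$
This gives $\Delta\le t4^m$, a contradiction. Therefore
$$\chi_i(G)>\Delta(G)+\tfrac m2\ge\Delta(G)+\tfrac12\log_2\mad(G).$$
Taking $m=4$ gives graphs with $\mad(G)\le16$, arbitrarily large maximum degree, and $\chi_i(G)\ge\Delta(G)+3$. So the largest constant that can replace 6 in Theorem~\ref{main}(2) lies between 6 and 16.

\end{document}
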